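\documentclass[a4paper]{llncs}
\usepackage{amsfonts,amssymb,amsmath,xspace}

\newcommand\parag[1]{\smallskip\noindent\textbf{#1}}
\newcommand\LTL{\ensuremath{\mathsf{LTL}}\xspace}
\newcommand\MTL{\ensuremath{\mathsf{MTL}}\xspace}
\newcommand\MITL{\ensuremath{\mathsf{MITL}}\xspace}
\newcommand\MITLns{\ensuremath{\mathsf{MITL}^{\mathrm{ns}}}\xspace}
\newcommand\MITLz{\ensuremath{\mathsf{MITL}[\mathsf U_{0,\infty}]}\xspace}
\newcommand\OMITL{\ensuremath{\mathsf{Open}\text{-}\mathsf{MITL}}\xspace}
\newcommand\CMITL{\ensuremath{\mathsf{Closed}\text{-}\mathsf{MITL}}\xspace}
\newcommand\Omin{\ensuremath{\mathsf{Open}\text{-}\mathsf{MITL}^{\mathrm{ns}}[\lozenge_\infty]}\xspace}
\newcommand\Cmin{\ensuremath{\mathsf{Closed}\text{-}\mathsf{MITL}^{\mathrm{ns}}[\lozenge_\infty]}\xspace}
\newcommand\RS{\ensuremath{\mathsf{RS}}\xspace}
\newcommand\IRS{\ensuremath{\mathsf{IRS}}\xspace}
\newcommand\BPRS{\ensuremath{\mathsf{BPrecRS}}\xspace}
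\newcommand\BCRS{\ensuremath{\mathsf{BClockRS}}\xspace}
\newcommand\BRRS{\ensuremath{\mathsf{BResRS}}\xspace}
\newcommand\EXP{\ensuremath{\mathsf{EXPTIME}}\xspace}
\newcommand\Th{\ensuremath{\mathrm{Th}_{\mathrm{fp}}}\xspace}
\newcommand\U{\mathbin{\mathsf U}}
\newcommand\wU{\mathbin{\overline{\mathsf U}}}
\newcommand\wF{\overline{\lozenge}}
\newcommand\wG{\overline{\square}}
\newcommand\Pl{\mathcal P}
\newcommand\Qg{\mathcal Q}
\newcommand\T{\mathcal T}
\newcommand\act[1]{\mathit{#1}}
\newcommand\blank{{\sqcup}}
\renewcommand\phi{\varphi}

\title{How Hard is Real-time Synthesis?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Reactive synthesis (\RS) from Metric Interval Temporal Logic (\MITL) is undecidable. Brihaye \textit{et al.} showed that it stays so for very weak fragments, and for controllers that are timed automata unless both their clocks and their precision are fixed. We determine the exact complexity of all these problems. On infinite words, \RS is many-one equivalent to the truth of arithmetic with nested least and greatest fixed points; in particular, it is neither $\Sigma^1_1$ nor $\Pi^1_1$. On finite words, it is $\Pi^0_1$-complete. The three undecidable variants with timed automata as controllers are $\Sigma^0_1$-complete. These bounds hold already for the weakest fragments of Brihaye \textit{et al.} Finally, we prove that synthesis with fixed clocks and precision is 3\EXP-complete, so the known algorithms are optimal.
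\end{abstract}

\section{Introduction}

A real-time program must react to its environment with the right actions at the right moments. Synthesis aims at deriving such a program from its specification. The question is usually phrased as a game in which a \emph{controller} and an \emph{environment} propose timed actions of a \emph{plant}. The \emph{reactive synthesis problem} (\RS) asks whether the controller can force every execution to satisfy the specification. A natural specification language is \MITL~\cite{AFH96}, a timed extension of \LTL whose satisfiability and model-checking problems are decidable.

For synthesis, most results are negative. \RS is undecidable for specifications given by timed automata~\cite{DM02}, by \MTL formulas~\cite{BBC06} and, on infinite words, by \MITL formulas~\cite{DGRR09}. The closest work to ours is that of Brihaye, Esti\'evenart, Geeraerts, Ho, Monmege and Sznajder~\cite{Hard16}. Besides \RS, they consider the problem \IRS, where the controller has finitely many clocks, and its variants where one fixes the precision (\BPRS), the clocks (\BCRS), or both (\BRRS). Their main theorem says that all of these except \BRRS are undecidable, on finite and infinite words, for two very small fragments of \MITL. For \BRRS, a 3\EXP upper bound is known~\cite{DM02,Hard16}. More recently, undecidability has been obtained for winning conditions given by one-clock automata, in games where only one player chooses delays~\cite{CLP20,LLPP26}.

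The proofs for \MITL start from decision problems on counter and channel machines, and stop at undecidability. For timed automata one can go further, because universality on infinite words is already $\Pi^1_1$-hard~\cite{AD94}. This route is closed for \MITL, whose validity problem is decidable. To our knowledge, the following questions have remained open.
($i$)~What is the degree of \RS? Is it arithmetical?
($ii$)~How complicated must winning strategies be?
($iii$)~What are the degrees of \IRS, \BPRS and \BCRS?
($iv$)~Is triply exponential time necessary for \BRRS?

We answer all four. Table~\ref{tab} gives the exact complexity of the five problems for each of the ten fragments of \MITL (including \MITL itself) considered in~\cite{Hard16}. The main result concerns~($i$): on infinite words, \RS is many-one equivalent to the set \Th of true sentences of \emph{fixed-point arithmetic}. Thus it cannot be decided with any finite iterate of the hyperjump as an oracle. The upper bound holds for full \MTL, so neither punctual intervals nor the until operator affect the degree. For~($ii$), it follows that some realisable specifications have no hyperarithmetical winning strategy. For~($iii$), the problems are $\Sigma^0_1$-complete, even on specifications known to be realisable. For~($iv$), the answer is yes, whichever clocks and precision are fixed.

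\begin{table}[t]
\caption{Complexity of synthesis, for desired as well as undesired behaviours. Each entry is a completeness result. The first two rows hold for all ten fragments.}\label{tab}
\centering
\begin{tabular}{|l|c|c|}
\hline
 & finite words & infinite words\\
\hline
\RS & $\Pi^0_1$ & \Th\\
\IRS, \BPRS, \BCRS & $\Sigma^0_1$ & $\Sigma^0_1$\\
\BRRS for \MITL, \MITLns, \OMITL, \CMITL & 3\EXP & 3\EXP\\
\BRRS for \MITLz and its five subfragments & 2\EXP & 2\EXP\\
\hline
\end{tabular}
\end{table}

The first two rows rest on one reduction. It stores a queue in the last time unit of the play and lets the environment challenge each read, as in~\cite{BBC06,Hard16}. The use of open time windows also appears in~\cite{Hard16}. Our encoding simulates a two-player parity game, forces time to diverge, and works unchanged for open and for closed constraints. The matching upper bound turns an \MTL objective into a computable parity condition. The 3\EXP lower bound exploits the fact that private information costs one exponential in games (see~\cite{Reif84}, and~\cite{BDMP03} for timed control): the environment hides an exponentially long counter in its delays.

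\section{Real-time synthesis and fixed-point arithmetic}

We use the framework of~\cite{Hard16}. A \emph{timed word} over $\Sigma$ is a finite or infinite sequence $\sigma=(\sigma_1,\tau_1)(\sigma_2,\tau_2)\cdots$ with $\sigma_i\in\Sigma$ and reals $0=\tau_0\le\tau_1\le\cdots$. An infinite word is \emph{divergent} if its time stamps are unbounded, and \emph{Zeno} otherwise.

\parag{Timed logics.}
\MTL formulas are built from $\top$ and letters with Boolean connectives and the operators $\U_I$, where $I$ is an interval with endpoints in $\mathbb N\cup\{\infty\}$, written in binary. The formula $\phi_1\U_I\phi_2$ holds at position $i$ if there is $j>i$ such that $\tau_j-\tau_i\in I$, $\phi_2$ holds at $j$, and $\phi_1$ holds strictly between $i$ and $j$. A word satisfies $\phi$ if $\phi$ holds at position~1. The operators $\bigcirc_I$, $\lozenge_I$, $\square_I$ and the dual until are derived as usual. Their non-strict versions, which also take the current position into account, are written $\wU_I$, $\wF_I$, $\wG_I$. We omit $I=[0,\infty)$.

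\MITL forbids singular intervals. The superscript $\mathrm{ns}$ allows only non-strict operators. The suffix $[\mathsf U_{0,\infty}]$ allows only intervals that are unbounded or start at $0$. The suffix $[\lozenge_\infty]$ allows only diamonds and boxes, with unbounded intervals. A formula is \emph{open} if, in negation normal form, each until has an interval that is open or of the form $[0,c)$ with $c\le\infty$, and each dual until has a closed interval. It is \emph{closed} if its negation is open. The weakest fragments in~\cite{Hard16} are \Omin and \Cmin. In negation normal form, the former has the modalities $\wF$, $\wG$, $\wF_{>c}$, $\wG_{\ge c}$, and the latter has $\wF$, $\wG$, $\wF_{\ge c}$, $\wG_{>c}$.

\parag{Reactive synthesis.}
Let $\Sigma=\Sigma_C\uplus\Sigma_E$. A \emph{plant} $\Pl$ is a deterministic timed automaton~\cite{AD94} in which some timed action is enabled in every reachable configuration. On infinite words it has B\"uchi acceptance. After each finite word, a \emph{strategy} either proposes an enabled controllable action with a delay $t$, or passes. In the first case, the word is extended by this action, or by any enabled environment action with delay at most $t$. In the second case, which is allowed only if the environment has an enabled action, it is extended by any such action. The words obtained in this way are the \emph{outcomes}.

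In $\RS^\star_d(\mathsf L)$, one is given $\Pl$ and $\phi\in\mathsf L$, and asks for a strategy such that all non-empty finite outcomes accepted by $\Pl$ satisfy $\phi$. In $\RS^\omega_d(\mathsf L)$, the same is required of divergent infinite outcomes. The treatment of Zeno outcomes is left implicit in~\cite{Hard16}. We allow any of the three usual rules: they are ignored; they are losing; or they are losing when they contain infinitely many controllable actions (the \emph{blame rule} of~\cite{AFHMS03}). Our lower bounds with a plant do not depend on how Zeno outcomes are judged at all.

The subscript $u$ (undesired behaviours) means that $\phi$ is replaced by $\neg\phi$. We prove every lower bound for both an open and a closed fragment, and every upper bound for a logic closed under negation. So the proofs need only consider the subscript~$d$.

\parag{Restricted controllers.}
A \emph{granularity} $(X,m,K)$ consists of a finite set $X$ of clocks and a \emph{precision} $(m,K)$. A \emph{controller} $\T$ of this granularity is a deterministic timed transition system over $\Sigma$, possibly with infinitely many locations. Its guards compare clocks of $X$ with constants $\alpha/m$, where $\alpha\in\{0,\dots,K\}$, and its transitions may reset these clocks. It proposes simultaneously all controllable timed actions enabled in both $\T$ and $\Pl$, and each proposal gives rise to outcomes as above. If there is none, it passes. If $\T$ cannot read the current word, or if it passes when the environment has no enabled action, then all continuations allowed by $\Pl$ are outcomes.

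\IRS asks for a winning controller of some granularity. The input also fixes $(m,K)$ in \BPRS, $X$ in \BCRS, and both in \BRRS. A winning controller yields a winning strategy, by selecting one of its proposals at each step.

\parag{Fixed-point arithmetic.}
This is first-order logic over $(\mathbb N,+,\times)$ extended with nested least and greatest fixed points of positive formulas. The sets it defines are called \emph{$\mu$-definable}~\cite{Lub93,Brad03}, and \Th is its set of true sentences. In a \emph{parity game}, Eve and Adam move along a graph labelled with finitely many priorities in $\mathbb N$. Eve wins an infinite play if the largest priority seen infinitely often is even. We use three classical facts.
\begin{itemize}
\item[\textsf{F1}] A sentence is true iff Eve wins its evaluation game~\cite[Sect.~3.3]{Gra07}. This is a parity game whose vertices are subformulas together with values for the first-order variables. Its edges, priorities and terminal verdicts are computable, uniformly in the sentence.
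\item[\textsf{F2}] Parity games are determined, and Eve's winning region is defined by a fixed-point formula that depends only on the range of priorities~\cite{EJ91,Wal02}. Hence, from programs describing a computable parity game, one can compute a sentence that is true iff Eve wins.
\item[\textsf{F3}] Every set that is $\Pi^1_1$ relative to a set $A$ is definable from $A$ with a least fixed point (Kleene; see~\cite{Mos74}). So it is $\mu$-definable if $A$ is.
\end{itemize}
By Tarski's diagonal argument, \Th is not $\mu$-definable. By \textsf{F3}, it is therefore neither $\Sigma^1_1$ nor $\Pi^1_1$, nor computable from a finite iterate of the hyperjump. By \textsf{F1} and determinacy, it belongs to $\Delta^1_2$.

\section{\RS is as hard as fixed-point arithmetic}\label{sec:rs}

We first reduce games with a queue to \RS for the two weakest fragments. We then prove matching upper bounds for \MTL.

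\parag{Queue games.}
A \emph{queue game} $\Qg$ has a finite set $S$ of states, an initial state $q_0$, a finite set $M$ of messages, and a set of transitions
\[\Delta\subseteq S\times(M\cup\{\varepsilon\})\times M\times(S\cup\{\act{stop}\})^2,\]
each with a priority. The play starts in $q_0$ with an empty queue. In state $q$, Eve picks a transition $(q,\alpha,m,q^0,q^1)$. If $\alpha\neq\varepsilon$, this transition is a \emph{read}. A read is \emph{legitimate} if $\alpha$ is at the head of the queue, in which case $\alpha$ is removed; otherwise Eve loses at once. Then $m$ is appended, Adam picks a bit $\beta$, and the play moves to $q^\beta$. Eve wins if $\act{stop}$ is reached, or if the play is infinite and satisfies the parity condition.

We require that every state has an outgoing transition, that every cycle contains a read, and that no path from $q_0$ has a read among its first two transitions. Thus the $k$-th read of a play is its $(k+2)$-th transition at the earliest. Every transition writes exactly one message. So all reads are legitimate iff, for each $k$, the $k$-th read reads the message written by the $k$-th transition.

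The next lemma is a routine simulation, given in Appendix~\ref{app:queue}.

\begin{lemma}\label{lem:queue}
(a) From a sentence of fixed-point arithmetic, one can compute a queue game that Eve wins iff the sentence is true.

(b) From a deterministic Turing machine $T$, one can compute queue games $\Qg_T$ and $\Qg'_T$ with all priorities $0$ and the following properties. Eve wins $\Qg'_T$ iff $T$ does not halt. In $\Qg_T$, Adam's bits are irrelevant and there is a unique maximal play whose reads are legitimate. It ends in $\act{stop}$ if $T$ halts, and otherwise it is infinite with an unbounded queue.
\end{lemma}

\parag{The plant.}
The plant $\Pl_\Qg$ has one clock $x$, reset by every transition, and all its locations are accepting. The controllable actions, called \emph{moves}, are the triples $(\delta,p,r)\in\Delta\times\{0,1\}^2$. The bits $p$ and $r$ count modulo $2$ the moves and the reads made so far, including the current one. The environment actions are $0$, $1$, $\act{Nil}$, and $\act{Check}_{r,m}$ for $r\in\{0,1\}$ and $m\in M$. The initial location is $[q_0,0,0]$, and the transitions are as follows.
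\begin{itemize}
\item In $[q,p,r]$, under the guard $0<x<1$, the controller can play $(\delta,1-p,r')$ for any $\delta$ leaving $q$. Here $r'=1-r$ if $\delta$ is a read, and $r'=r$ otherwise. This leads to $[\delta,1-p,r']$.
\item In $[\delta,p,r]$, where $\delta=(q,\alpha,m,q^0,q^1)$, under the guard $x=0$, the environment can play a bit $\beta$. This leads to $[q^\beta,p,r]$, or to a sink if $q^\beta=\act{stop}$. If $\delta$ is a read, it can also play $\act{Check}_{r,\alpha}$, which leads to the sink.
\item In the sink, only $\act{Nil}$ is enabled, under the guard $x=1$.
\end{itemize}

In a word of $\Pl_\Qg$, let $t_1<t_2<\cdots$ be the times of the moves, and $\rho_1<\rho_2<\cdots$ the times of those that are reads. Put $t_0=\rho_0=-\infty$. The $k$-th \emph{window} is the interval with endpoints $\rho_{k-1}-1$ and $\rho_k-1$. Say that the $k$-th read, of message $m$, \emph{passes strongly} if
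\begin{itemize}
\item[\textsf{C1}] the open $k$-th window contains a move that writes $m$ and whose index has the parity of $k$; and
\item[\textsf{C2}] the closed $k$-th window contains no move whose index has the other parity.
\end{itemize}
It \emph{passes weakly} if the same holds with `open' and `closed' exchanged. A read that passes strongly also passes weakly. The weak test suffices to prevent cheating, and an honest controller can meet the strong one.

\begin{lemma}\label{lem:sound}
If the first $k$ reads pass weakly, then they are legitimate, and
\begin{equation}\label{eq:inv}
t_j\le\rho_j-1\le t_{j+1}\qquad\text{for all } j\le k.
\end{equation}
A word with infinitely many moves, all of whose reads pass weakly, is divergent.
\end{lemma}
\begin{proof}
We use induction on $j$; the inequalities are trivial for $j=0$. Let $j\ge1$. Move $j+1$ precedes the $j$-th read, and $t_{j+1}>t_j\ge\rho_{j-1}-1$. This move is not in the open $j$-th window, so $\rho_j-1\le t_{j+1}$. The closed window is therefore contained in $[t_{j-1},t_{j+1}]$, where move $j$ is the only one whose index has the parity of $j$. Hence move $j$ lies in the closed window and writes the message that is read. This gives legitimacy and $t_j\le\rho_j-1$.

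A word with infinitely many moves has infinitely many reads, since every cycle contains one. Then \eqref{eq:inv} gives $\sup_j t_j\ge\sup_j t_j+1$, so the word diverges.\qed
\end{proof}

The moves of a word are \emph{on schedule} if $0<t_1<1$ and, whenever the first $n\ge1$ moves include exactly $r$ reads,
\begin{equation}\label{eq:sched}
t_{n+1}\in
\begin{cases}
(t_{r+1}+1,\ t_{r+2}+1)&\text{if move $n+1$ is a read,}\\
(t_n,\ t_{r+1}+1)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:complete}
If the first $n$ moves are on schedule, then the interval prescribed by \eqref{eq:sched} depends only on past time stamps, is non-empty, and is contained in $(t_n,t_n+1)$. If all moves are on schedule and all reads are legitimate, then all reads pass strongly.
\end{lemma}
\begin{proof}
The inequality $t_n<t_{r+1}+1$ holds for $n=1$, and both cases of \eqref{eq:sched} preserve it. We always have $r+1\le n$, and $r+2\le n$ if move $n+1$ is a read. The first claim follows. On schedule, $t_k<\rho_k-1<t_{k+1}$ for every read~$k$. So move $k$ lies in the open $k$-th window and is the only move in the closed one.\qed
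\end{proof}

\parag{The formulas.}
Let $W_p$ be the disjunction of the moves with second component $p$, and $W_{p,m}$ the disjunction of those among them that write $m$. Let $R_p$ be the disjunction of the reads with third component $p$, and $P_e$ the disjunction of the moves of priority $e$. Define
\begin{align*}
\act{in}^o_p&=\wF_{>1}R_p\wedge\neg\wF_{\ge1}R_{1-p}, &
\act{pass}^o_{p,m}&=\wF(W_{p,m}\wedge\act{in}^o_p)\wedge\neg\wF(W_{1-p}\wedge\act{in}^c_p),\\
\act{in}^c_p&=\wF_{\ge1}R_p\wedge\neg\wF_{>1}R_{1-p}, &
\act{pass}^c_{p,m}&=\wF(W_{p,m}\wedge\act{in}^c_p)\wedge\neg\wF(W_{1-p}\wedge\act{in}^o_p).
\end{align*}
Consider a word of $\Pl_\Qg$ that contains $\act{Check}_{p,m}$. Its last move is a read of $m$, say the $k$-th read, and $k\equiv p\pmod 2$. The last $R_p$ occurs at time $\rho_k$, and the last $R_{1-p}$ at time $\rho_{k-1}$ (there is none if $k=1$). So $\act{in}^o_p$ and $\act{in}^c_p$ hold exactly in the open and in the closed $k$-th window, respectively. Consequently, $\act{pass}^o_{p,m}$ says that the challenged read passes strongly, and $\act{pass}^c_{p,m}$ that it passes weakly. For $y\in\{o,c\}$, let
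\begin{align*}
\phi^y&=\act{Par}\wedge\bigwedge_{p,m}\big(\wF\act{Check}_{p,m}\Rightarrow\act{pass}^y_{p,m}\big),\\
\act{Par}&=\wF\act{Nil}\vee\bigvee_{e\text{ even}}\Big(\wG\,\wF P_e\wedge\bigwedge_{e'>e}\wF\,\wG\neg P_{e'}\Big).
\end{align*}
On finite words, the conjunct $\act{Par}$ is omitted. In $\phi^o$, the modality $\wF_{>1}$ occurs only positively and $\wF_{\ge1}$ only negatively. In $\phi^c$ it is the opposite. Hence $\phi^o\in\Omin$ and $\phi^c\in\Cmin$. On words of $\Pl_\Qg$, $\phi^o$ implies $\phi^c$.

\begin{proposition}\label{prop:red}
Let $y\in\{o,c\}$. On infinite words, $(\Pl_\Qg,\phi^y)$ has a winning strategy iff Eve wins $\Qg$. On finite words, the same holds if all priorities are $0$. In both cases, every read in an outcome of a winning strategy or controller passes weakly.
\end{proposition}
\begin{proof}
Suppose that Eve wins. The controller follows her strategy, taking the environment's bits as Adam's choices, and plays on schedule. By Lemma~\ref{lem:complete}, this is possible and all reads pass strongly. An infinite outcome either ends with $\act{Nil}^\omega$ or describes an infinite play won by Eve. In both cases it satisfies $\act{Par}$, and it diverges, by the guard of the sink or by Lemma~\ref{lem:sound}. So the strategy wins for $\phi^o$, and hence for $\phi^c$.

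Conversely, take a strategy or controller that wins for $\phi^c$. Suppose that some read in an outcome does not pass weakly. The environment can challenge it at once, and then play $\act{Nil}$ for ever. This gives a finite outcome and a divergent outcome that both violate $\phi^c$, a contradiction. Now let Eve copy the moves of a winning strategy, to which she feeds Adam's bits. (The strategy cannot pass when a move is due, as the environment has no enabled action then.) By Lemma~\ref{lem:sound}, her reads are legitimate, which is enough if all priorities are $0$. By the same lemma, an infinite play corresponds to a divergent outcome without $\act{Nil}$. On infinite words this outcome satisfies $\act{Par}$, so Eve wins.\qed
\end{proof}

\parag{A computable game for \MTL.}
We turn to the upper bounds. Fix a plant $\Pl$ and an \MTL formula $\phi$. After scaling, all their constants are integers bounded by some $K\ge1$. The \emph{type} of a timed word of length $n$ consists of its actions and of the results ($<$, $=$ or $>$) of comparing $\tau_j-\tau_i$ with $c$, for all $0\le i<j\le n$ and $c\in\{0,\dots,K\}$. There are finitely many types of each length. The type of a finite word determines the run of $\Pl$ and the truth of $\phi$. For an infinite word, so does the sequence of types of its prefixes.

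The points $\tau_i+c$, for $i\le n$ and $c\le K$, cut $[\tau_n,\infty)$ into finitely many \emph{cells}, which are points or open intervals. The type determines the order of these points. The type of a one-step extension is then determined by the new action and its cell. A proposal allows its own action, and the enabled environment actions in all cells up to and including its own. So each proposal, and also passing, allows a certain set of successor types. The family of these sets is finite, depends only on the current type, and is computable from it.

Let $\mathcal G$ be the game on types in which Eve picks one of these sets and Adam picks an element of it. Relating each word to its type is a bisimulation between the timed game and $\mathcal G$. Thus a strategy of Eve yields a strategy of the controller whose outcomes follow her plays. Conversely, Eve can imitate a strategy of the controller by maintaining one of its outcomes of the current type.

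On finite words, Eve has to avoid a computable set of types. Since $\mathcal G$ is finitely branching, she fails iff Adam can force this set within a bounded number of rounds. Hence $\RS^\star_d(\MTL)$ is in $\Pi^0_1$.

On infinite words, we have to express $\phi$ with finitely many priorities. \emph{Mark} position~1 and, after each marked position, the first position that is more than $K$ time units later. Marks are determined by types, and a word diverges iff it has infinitely many. The next lemma is in the spirit of the rewriting of \MTL into \LTL over bounded formulas in~\cite{HOW19}.

\begin{lemma}\label{lem:relabel}
From $\phi$, one can compute a finite alphabet $\Lambda$, an \LTL formula $\theta$ over $\Lambda$, and a procedure with the following property. It reads the types of the successive prefixes of an infinite word $\sigma$, and outputs finitely many letters of $\Lambda$, possibly none, after each. If $\sigma$ diverges, the whole output $\lambda$ is infinite, and for all $i$, $\phi$ holds at position $i$ of $\sigma$ iff $\theta$ holds at position $i$ of $\lambda$.
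\end{lemma}
\begin{proof}
We use induction on $\phi$, keeping $K$ fixed. The letter $\lambda_i$ always records $\sigma_i$ and whether $i$ is marked. This settles atomic formulas. For Boolean connectives, run the procedures in parallel and output tuples of letters.

Let $\phi=\phi_1\U_I\phi_2$, and let $\lambda$ be a common output for $\phi_1$ and $\phi_2$, with formulas $\theta_1$ and $\theta_2$. Let $\Theta$ be the set of subformulas of $\theta_1\U\theta_2$, and $V_j\subseteq\Theta$ the set of those true at position $j$ of $\lambda$. By the expansion law of until, $V_{j-1}$ is a computable function of $V_j$ and $\lambda_{j-1}$. Let $n(i)$ be the second marked position strictly after $i$, so that $\tau_{n(i)}-\tau_i>K$. Then $\phi$ holds at $i$ iff one of the following holds:
\begin{itemize}
\item there is $j$ with $i<j\le n(i)$, $\tau_j-\tau_i\in I$ and $\theta_2\in V_j$, such that $\theta_1\in V_l$ for all $i<l<j$;
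\item $I$ is unbounded, $\theta_1\in V_l$ for all $i<l\le n(i)$, and $\theta_1\U\theta_2\in V_{n(i)}$.
\end{itemize}
The new procedure waits until it knows $\lambda_i,\dots,\lambda_{n(i)}$ and the type of the prefix of length $n(i)$. For each candidate $V\subseteq\Theta$ for $V_{n(i)}$, it computes the corresponding sets backwards and evaluates the test above. Let $F_i$ be the set of successful candidates. The procedure outputs $(\lambda_i,F_i)$ as its $i$-th letter, which ranges over a finite alphabet.

Now $\phi$ holds at $i$ iff $V_{n(i)}\in F_i$. This is expressed by $\bigvee_V\big(f_V\wedge\mathsf N\,\mathsf N\,\theta_V\big)$. Here $f_V$ says that $V$ belongs to the second component of the current letter, $\theta_V$ says that the true formulas of $\Theta$ are exactly those of $V$, and $\mathsf N\psi$ stands for $\neg\act{mark}\U(\act{mark}\wedge\psi)$.\qed
\end{proof}

Feed the output of this procedure to a deterministic parity automaton for~$\theta$. To the prefix of length $n$, attach four pieces of information: the largest priority that this automaton meets at step $n$ ($0$ if nothing is output), whether $n$ is marked, whether $\sigma_n$ is controllable, and whether $\Pl$ is in an accepting location. Under each of the three Zeno rules, whether $\sigma$ is losing is an $\omega$-regular property of the sequence of these tuples. A second deterministic parity automaton, reading the tuples, therefore turns $\mathcal G$ into a computable parity game. By \textsf{F2}, $\RS^\omega_d(\MTL)$ reduces to \Th. Together with Lemma~\ref{lem:queue} and Proposition~\ref{prop:red}, this gives:

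\begin{theorem}\label{thm:rs}
Let $\mathsf L$ be a fragment of \MTL that contains \Omin or \Cmin, and let $s\in\{u,d\}$. Then $\RS^\omega_s(\mathsf L)$ is many-one equivalent to \Th, and $\RS^\star_s(\mathsf L)$ is $\Pi^0_1$-complete.
\end{theorem}

Call a strategy \emph{$A$-computable} if, on words with rational time stamps, it proposes rational delays and can be computed with oracle $A$.

\begin{corollary}
Let $\mathsf L$ and $s$ be as above, and let $A$ be $\mu$-definable. Some positive instance of $\RS^\omega_s(\mathsf L)$ has no $A$-computable winning strategy. In particular, some positive instance has no hyperarithmetical winning strategy.
\end{corollary}
\begin{proof}
An $A$-computable winning strategy yields one for Eve in $\mathcal G$, since the outcome she maintains can be chosen rational. The set of instances where Eve has such a strategy is $\Pi^1_1$ relative to $A$: there is a program that is a strategy and wins all plays. By \textsf{F3}, this set is $\mu$-definable. By Theorem~\ref{thm:rs}, the set of positive instances is not. For the last claim, let $A$ be $\Pi^1_1$-complete.\qed
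\end{proof}

\section{\IRS, \BPRS and \BCRS are $\Sigma^0_1$-complete}

The proof in~\cite{Hard16} decides the halting problem by comparing the answers on two instances, which does not give many-one hardness. We use the single game $\Qg_T$ of Lemma~\ref{lem:queue}. Eve always wins it, but we show that finitely many clocks cannot maintain an unbounded queue. The argument perturbs time stamps that are not stored in any clock, a technique also used in~\cite{CLP20b}.

\begin{proposition}\label{prop:irs}
Let $y\in\{o,c\}$, and consider $(\Pl_{\Qg_T},\phi^y)$ on finite or infinite words. If $T$ halts, there is a winning controller with one clock, and there is one with precision $(1,1)$. If $T$ does not halt, there is no winning controller.
\end{proposition}
\begin{proof}
Suppose that $T$ halts. The legitimate play has finitely many transitions, say $n$. As in Proposition~\ref{prop:red}, it suffices to play them on schedule while reading all environment actions. For the first controller, fix a rational schedule with common denominator $m$. One clock $z$, reset at each move, realises it with the guards $z=t_i-t_{i-1}$ ($z=t_1$ for the first move), in precision $(m,m)$. The second controller has clocks $z_0,\dots,z_n$, and resets $z_i$ at move $i$ only. Its first guard is $0<z_0<1$. If the first $i$ moves include $r$ reads, the guard of move $i+1$ is $z_{r+1}>1\wedge z_{r+2}<1$ for a read, and $z_i>0\wedge z_{r+1}<1$ otherwise. These guards express \eqref{eq:sched}.

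Suppose now that $T$ does not halt, and that a controller $\T$ of granularity $(X,m,K)$ wins. Take an infinite outcome $w$ in which the environment always plays $0$. By Proposition~\ref{prop:red} and Lemma~\ref{lem:sound}, $w$ follows the legitimate play and satisfies \eqref{eq:inv}. The queue is unbounded, so we can write $w=uv$, where $u$ ends with move $n$ and contains $r$ reads, with
\[n-r-2>2m(|X|+2).\]
By \eqref{eq:inv}, $t_n<\rho_{r+1}\le t_{r+2}+1$. Hence $t_{r+2},\dots,t_n$ all lie in $(t_n-1,t_n]$.

Let $F$ consist of $0$, $t_n$, and the times at which the clocks of $X$ were last reset along $u$. Put $G=F+\frac1m\mathbb Z$. At most $m(|X|+2)$ points of $G$ lie in $(t_n-1,t_n]$, and each belongs to at most two of the intervals $[t_j,t_{j+1}]$. So there is $j$ with $r+2\le j<n$ such that $[t_j,t_{j+1}]$ lies in a connected component $J$ of $\mathbb R\setminus G$. Choose an increasing bijection $\pi$ of $J$ with $\pi(t_j)>t_{j+1}$. Extend it to the translates of $J$ by $\pi(t+\frac1m)=\pi(t)+\frac1m$, and to the rest of $\mathbb R$ by the identity.

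The map $\pi$ is increasing, fixes $G$ pointwise, and preserves all comparisons between a difference of two times and a multiple of $\frac1m$. It therefore preserves the runs of $\T$ and of the plant, as well as the actions enabled along them. So $\pi(u)$ is an outcome. Since $\pi$ fixes $F$, the words $u$ and $\pi(u)$ end at the same time, in the same locations and with the same clock values (or $\T$ can read neither). Hence $\pi(u)v$ is also an outcome. As $j>r$, the $j$-th read belongs to $v$ and has time $\rho_j$ in both outcomes. Applying \eqref{eq:inv} to $\pi(u)v$ and to $uv$ gives $\pi(t_j)\le\rho_j-1\le t_{j+1}$, a contradiction.\qed
\end{proof}

For the upper bound, \BRRS is decidable for \MITL (Proposition~\ref{prop:upper} below), and one can enumerate the admissible granularities. Hence:

\begin{theorem}\label{thm:irs}
Let $\mathsf L$ be a fragment of \MITL that contains \Omin or \Cmin, let $s\in\{u,d\}$ and $b\in\{\star,\omega\}$. Then $\IRS^b_s(\mathsf L)$, $\BPRS^b_s(\mathsf L)$ and $\BCRS^b_s(\mathsf L)$ are $\Sigma^0_1$-complete. Hardness holds on positive instances of $\RS^b_s(\mathsf L)$, with precision $(1,1)$ for \BPRS and with one clock for \BCRS.
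\end{theorem}

\begin{remark}\label{rem:plant}
For \MITLz, and hence for \MITL, the lower bounds of Theorems~\ref{thm:rs} and~\ref{thm:irs} hold with the trivial plant that accepts everything. This is so on finite words, and on infinite words under the blame rule (Appendix~\ref{app:plant}).
\end{remark}

\section{Bounded-resources synthesis is 3\EXP-complete}

The upper bounds follow from the method of D'Souza and Madhusudan~\cite{DM02}, as noted for \MITL in~\cite{Hard16}. Appendix~\ref{app:upper} recalls the argument in our setting.

\begin{proposition}\label{prop:upper}
On finite and infinite words, \BRRS is in 3\EXP for \MITL, and in 2\EXP for \MITLz.
\end{proposition}

We now prove that both bounds are tight.

\parag{Alternating machines.}
The classes 2\EXP and 3\EXP equal alternating exponential and doubly exponential space, respectively~\cite{CKS81}. So we reduce from acceptance by an alternating machine $\mathcal A$ with $\ell$ tape cells. Here $\ell=2^n$ or $\ell=2^{2^n}$, where $n\ge2$ is given in unary. We may assume that the input is built into $\mathcal A$, that branching is binary, and that every computation eventually loops in an accepting or a rejecting state. The cells are numbered from $0$. The head starts on cell $1$ of a blank tape, in a deterministic state, and never visits cells $0$ and $\ell-1$.

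Let $\Gamma$ consist of the tape letters, including the blank $\blank$, and of the \emph{head symbols}. A head symbol records a state, the scanned letter, and a bit that selects the next instruction. Let $\iota$ be the initial one. Let $\act{Next}$ be the set of tuples $(a,b,c,d)\in\Gamma^4$ such that a cell holding $b$, between cells holding $a$ and $c$, may next hold $d$. This determines $d$, except for the bit of a new head symbol. A sequence $c_0c_1\cdots$ over $\Gamma$ with $c_0=\blank$ and $c_1=\iota$ is \emph{correct} if
\begin{itemize}
\item[\textsf{D1}] $c_j=\blank$ for $2\le j\le\ell$; and
\item[\textsf{D2}] $(c_j,c_{j+1},c_{j+2},c_{j+\ell+1})\in\act{Next}$ for all $j\ge0$.
\end{itemize}
Since the two extreme cells stay blank, the correct sequences are exactly the concatenations of the configurations of a computation.

In both reductions, the controller emits $c_0,c_1,\dots$ and the environment plays bits in between. The plant imposes $c_0$ and $c_1$, and allows a head symbol with a universal state only if its bit equals the last bit of the environment. Thus $\mathcal A$ accepts iff, in this untimed game, the controller can ensure that the sequence is correct and has no rejecting state. Let $G$ be the disjunction of the letters of $\Gamma$, and $\act{Rej}$ that of the rejecting head symbols.

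Our plants have one clock, reset by every transition, and only accepting locations. All delays are $2$ or $4$, so infinite words diverge. The actions that the plant enables depend only on the untimed history, although their delays may not. We take controllers without clocks. Every untimed strategy gives such a controller. Conversely, such a controller gives an untimed strategy: select one of its proposed actions, or any enabled action if there is none. Every word of the plant that follows this strategy is an outcome, \emph{whatever its timing}.

All time differences are even, and all positive finite endpoints in our formulas are odd. So each such endpoint can be made open or closed at each occurrence, without changing the meaning. Each formula below thus has both an open and a closed version.

\parag{The case $\ell=2^n$.}
The players alternate, starting with the controller, and all delays are $2$. Instead of a bit, the environment may play $\act{End}$, after which only its action $\act{Nil}$ is enabled. Let
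\[\act{back}_i(\psi)=\wF\big(\psi\wedge\wF_{>4i+1}\act{End}\wedge\neg\wF_{>4i+3}\act{End}\big).\]
This is false if there is no $\act{End}$. If $\act{End}$ follows $c_e$, it says that $c_{e-i}$ exists and satisfies $\psi$. The specification is the conjunction of $\neg\wF\act{Rej}$ and of the negations of
\begin{gather*}
\act{back}_2(G)\wedge\neg\act{back}_{\ell+1}(G)\wedge\neg\act{back}_0(\blank),\\
\act{back}_{\ell+1}(a)\wedge\act{back}_\ell(b)\wedge\act{back}_{\ell-1}(c)\wedge\act{back}_0(d)\qquad\text{for }(a,b,c,d)\notin\act{Next}.
\end{gather*}
These say that the letter before $\act{End}$ violates \textsf{D1} and \textsf{D2}, respectively. The environment can play $\act{End}$ after any incorrect letter, so a controller wins iff $\mathcal A$ accepts. The specification has polynomial size and belongs to $\MITLns[\lozenge_\infty]$.

\parag{The case $\ell=2^{2^n}$.}
Put $N=2^n$ and $B=6N$. In round $i\ge0$, the controller plays at time $6i+2$, either a letter of $\Gamma$ or a filler $\sharp$; its first action is $c_0$. The environment then plays a bit, at time $6i+4$ or $6i+6$. The \emph{hidden bit} of the round is $1$ in the first case and $0$ in the second. Let $C=G\vee\sharp$. For even $t\ge2$, write $\langle t\rangle\psi$ for $\wF_{(t-1,t+1)}\psi$, which says that $\psi$ holds exactly $t$ time units later. At an action of the controller, $h=\langle2\rangle\top$ gives the hidden bit of the round. The formula
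\[\act{Blocks}=\neg\wF\big(G\wedge(\wF_{(1,B-1)}G\vee\langle B\rangle\sharp)\big)\]
says that letters of $\Gamma$ are played exactly in the rounds divisible by $N$. The play then splits into blocks of $N$ rounds, and block $j$ starts with $c_j$. The hidden bits of block $j$, most significant first, form a number $v_j\in\{0,\dots,\ell-1\}$. Let
\begin{align*}
\act{one}&=(C\Rightarrow h),\qquad \act{carry}=\langle6\rangle(\act{one}\wU G),\qquad \act{Hit}=G\wedge\wG_{[0,B-1)}\act{one},\\
\act{Count}&=\wG\Big((C\wedge\langle B+6\rangle\top)\Rightarrow\big(\act{carry}\Leftrightarrow(h\Leftrightarrow\neg\langle B\rangle h)\big)\Big).
\end{align*}
The formula $\act{carry}$ says that all later hidden bits of the current block are $1$. So $\act{Count}$ says that $v_{j+1}\equiv v_j+1\pmod\ell$ for all $j$, and $\act{Hit}$ holds at the start of block $j$ iff $v_j=\ell-1$. Under $\act{Count}$, consecutive hits are exactly $\ell$ blocks apart, at an offset that the controller cannot see. Finally, let
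\begin{align*}
\act{then}(\psi)&=\neg\act{Hit}\wU(\act{Hit}\wedge\langle B\rangle\psi),\\
\act{Bad}&=\big(\neg\act{Hit}\wedge\act{then}(\neg\blank)\big)\\
&\qquad\vee\bigvee_{(a,b,c,d)\notin\act{Next}}\wF\big(\act{Hit}\wedge a\wedge\langle B\rangle b\wedge\langle2B\rangle c\wedge\langle B\rangle\act{then}(d)\big),\\
\Omega&=\act{Blocks}\wedge\neg\wF\act{Rej}\wedge(\act{Count}\Rightarrow\neg\act{Bad}).
\end{align*}
The formula $\Omega$ has polynomial size and belongs to \MITLns.

\begin{proposition}
On finite and infinite words, some controller without clocks wins for $\Omega$ iff $\mathcal A$ accepts.
\end{proposition}
\begin{proof}
Suppose that $\mathcal A$ accepts. The controller emits a correct sequence without rejecting states, one letter every $N$ rounds. Consider an outcome, finite or infinite, that satisfies $\act{Count}$. Call a block \emph{complete} if the next one has started. Then $v_{j+1}\equiv v_j+1\pmod\ell$ whenever block $j+1$ is complete. Because of the operator $\langle B\rangle$ in $\act{then}$, a witness for $\act{Bad}$ involves $\act{Hit}$ only on complete blocks. The first disjunct of $\act{Bad}$ would give a first hit in a block $j$ with $1\le j<\ell$ and $c_{j+1}\ne\blank$, against \textsf{D1}. Any other disjunct would give consecutive hits in blocks $j$ and $j+\ell$ with $(c_j,c_{j+1},c_{j+2},c_{j+\ell+1})\notin\act{Next}$, against \textsf{D2}. So $\Omega$ holds.

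Conversely, take a winning controller, and an infinite play of its untimed strategy. All timings of this play are outcomes, so it satisfies $\act{Blocks}$ and $\neg\wF\act{Rej}$. Suppose that its sequence is not correct. Then there is $j$ such that either $1\le j<\ell$ and $c_{j+1}\neq\blank$, or \textsf{D2} fails at $j$. Choose the hidden bits so that $v_i\equiv i-j-1\pmod\ell$ for all $i$. The resulting outcome satisfies $\act{Count}$. So do all its prefixes, since the guard $\langle B+6\rangle\top$ ensures that the events compared are present. The hits are the blocks congruent to $j$ modulo $\ell$. Thus the outcome and all its long enough prefixes satisfy $\act{Bad}$, and violate $\Omega$. This is a contradiction. Every play therefore yields a correct sequence without rejecting states, and $\mathcal A$ accepts.\qed
\end{proof}

For any other fixed granularity $(X,m,K)$, multiply all constants of the plant and the formula by an integer larger than $K/m$. Whenever an action occurs, every clock of the controller then exceeds its largest constant. Its run thus still depends only on the untimed history, and both reductions go through. Hence:

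\begin{theorem}
Let $s\in\{u,d\}$ and $b\in\{\star,\omega\}$. The problem $\BRRS^b_s(\mathsf L)$ is 3\EXP-complete when $\mathsf L$ is \MITL, \MITLns, \OMITL or \CMITL. It is 2\EXP-complete when $\mathsf L$ is a fragment of \MITLz that contains \Omin or \Cmin. The lower bounds hold for every fixed granularity.
\end{theorem}

\appendix

\section{Proof of Lemma~\ref{lem:queue}}\label{app:queue}

Consider a Turing machine started on a blank tape, in which each state has a priority and belongs to Eve or to Adam. At most two instructions apply at a time, and the owner of the state chooses between them. Eve wins if the machine accepts, or if it runs for ever and the parity condition holds. We simulate it by a queue game.

The queue holds a configuration $c_1\cdots c_k$, with the head on neither extreme cell, followed by a separator. Non-reading transitions write the initial one. A step of the machine is simulated by one sweep, with the chosen instruction kept in the state. On reading $c_1$, write a blank. On reading $c_{i+1}$, or the separator if $i=k$, write the new content of cell $i$. This content depends only on the instruction and on three adjacent cells, which the state can hold. Two non-reading transitions then write a blank and a separator. The configuration has grown by two cells.

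At the end of the sweep, the state knows the new machine state and the scanned letter. The next instruction is selected by Adam's bit, or by Eve's choice between two transitions, according to the owner. All other transitions have $q^0=q^1$ and are determined by the state and the letter read. The transitions of a sweep carry the priority of the machine state. Acceptance leads to $\act{stop}$. Rejection leads to a state whose only transition is a loop reading a message that is never written. The three requirements on queue games hold, and Eve wins the queue game iff she wins on the machine.

For (a), let the machine play the evaluation game of \textsf{F1}, with the current vertex on its tape. At a terminal vertex, it accepts or rejects according to the verdict. To choose a value for a quantified variable, a player increments a counter for as long as they wish, in states of priority $1$ for Eve and $0$ for Adam. On entering a vertex of priority $e$, the machine visits a state of priority $e+2$. All other states have priority $0$. A player who never finishes choosing loses, and all other plays have the same winner as in the evaluation game.

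For (b), apply the simulation to $T$ with all priorities $0$. Treat halting as acceptance for $\Qg_T$, and as rejection for $\Qg'_T$.\qed

\section{Proof of Remark~\ref{rem:plant}}\label{app:plant}

Label each bit action of $\Pl_\Qg$ with the location it leaves, so that every action determines the location it leads to. Add two environment actions, $\act{Start}$ and $\act{Lose}$, where $\act{Start}$ leads to the initial location. The first action of a word is \emph{legal} if it is $\act{Start}$. A later action is legal if $\Pl_\Qg$ allows it, after the given delay, in the location determined by the previous action. Since the clock is always reset, legality of the next action is a Boolean combination of letters and of formulas $\bigcirc_{\sim c}\,a$, with ${\sim}\in\{<,\le,\ge,>\}$ and $c\in\{0,1\}$.

The first illegal action of a word is \emph{charged to the controller} if it is controllable, or if it is $\act{Lose}$ played with delay at least $1$ in a location $[q,p,r]$. Otherwise, it is charged to the environment. Let $\phi'$ say that either the first illegal action is charged to the environment, or all actions are legal and $\phi^o$ holds. Using one untimed until, $\phi'$ can be written in \MITLz.

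The winning strategies and controllers built in Propositions~\ref{prop:red} and~\ref{prop:irs} propose only legal moves, with delays below $1$. Make them wait for $\act{Start}$, measure time from it, and read every environment action. No illegal action is then charged to them. After an illegal action, let the strategies pass for ever; the controllers make finitely many moves in any case. So they win for $\phi'$ under the blame rule.

Conversely, take a strategy or controller that wins for $\phi'$. No outcome has an illegal action charged to the controller. On finite words this is immediate. On infinite words, extend such an outcome by executing a proposal whenever there is one, and by an environment action with delay $1$ otherwise. The result either diverges or has infinitely many controllable actions, and is losing in both cases. Consequently, after a legal word, all proposals are legal, and in a location $[q,p,r]$ there is at least one, since otherwise the environment could play $\act{Lose}$. After $\act{Start}$ at time $0$, we thus obtain a winning strategy or controller for $(\Pl_\Qg,\phi^o)$, and Propositions~\ref{prop:red} and~\ref{prop:irs} apply.\qed

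\section{Proof of Proposition~\ref{prop:upper}}\label{app:upper}

An \MITL formula translates into a timed automaton with exponentially many clocks, at most doubly exponentially many locations, and constants bounded by those of the formula~\cite{AFH96,BEG13,BEG14}. For \MITLz, polynomially many clocks and exponentially many locations suffice~\cite{AFH96,Ras99}.

Let $A$ be the set of atomic (that is, minimal satisfiable) guards of the given granularity. It has exponential size. The outgoing transitions of a location of a controller form a \emph{menu}: a partial function from $\Sigma\times A$ to sets of clocks to reset. There are doubly exponentially many menus. Unfolded into a tree, a controller is the same as a strategy of the first player in the untimed game where he picks a menu and his opponent picks an element of $\Sigma\times A$, in turn. Call a play \emph{bad} if some losing outcome has the actions and guards picked by the opponent (or a prefix of them, on finite words). A controller wins iff none of its plays is bad.

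One bit records whether the controller has failed, so that all continuations are outcomes. Updating this bit, and deciding whether a timed action may extend an outcome, requires only the current menu, the location of the plant, and the regions of the clocks of the controller and the plant before and after the delay. So a nondeterministic B\"uchi automaton can recognise the bad plays. It guesses a path in the region graph~\cite{AD94} of the product of the controller's clocks, the plant, and the automaton for $\neg\phi$. On infinite words, one more clock checks either that time diverges (it is reset infinitely often with value at least $1$) or that it does not (it stays below $1$ after a last reset). In the second case, the automaton checks the Zeno rule in place of $\neg\phi$ and of the plant's acceptance.

The number $q$ of states of this automaton is doubly exponential for \MITL, and exponential for \MITLz. Determinisation gives a parity automaton with $2^{O(q\log q)}$ states and $O(q)$ priorities~\cite{Pit07}. A parity game with $v$ vertices and $d$ priorities can be solved in time $v^{O(d)}$, which gives the two bounds.\qed

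\end{document}
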